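# Dynamical large deviations for exclusion processes in mild contact with reservoirs, without gradient, concavity or regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a full large deviation principle for the density, the current and the reaction fluxes of speed-change exclusion processes in mild contact with reservoirs, in every dimension. The exchange rates are positive, of finite range and reversible for the Bernoulli measures, but they need not satisfy the gradient condition. The reservoirs are arbitrary finite-range mechanisms, and arbitrary finite-range reactions are allowed in the bulk. The initial profile is any measurable function with values in $[0,1]$, other than an absorbing constant $0$ or $1$. This exception cannot be removed.

## 1. Introduction

Bouley and Landim [BoL, Theorem 2.5] prove a large deviation principle (LDP) for the empirical measure of a one-dimensional gradient exclusion process. Exchanges occur at speed $N^2$, and two single-site reservoirs act at speed $N$ ("mild contact"). The initial profile must be of class $C^{2+\beta}$ and must satisfy the Robin boundary conditions.

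The best related results known to me are the following.

* **Mild contact.** Franco, Gonçalves, Landim and Neumann [FGLN] treat the one-dimensional simple exclusion process. Landim, Mangi and Salvador [LMS] treat the same bulk dynamics with non-reversible boundary rates.
* **Higher dimensions.** Farfan, Landim and Mourragui [FLM] treat gradient models with reservoirs of speed $N^2$.
* **Non-gradient models.** Quastel [Q], and Bertini, Faggionato and Gabrielli [BFG], treat conservative systems on the torus.
* **Bulk reactions.** For simple exclusion with spin flips, studied in [JLV], Bodineau and Lagouge [BLa] prove the full LDP when the mean creation and destruction rates are concave and monotone. They expect concavity to be unnecessary. Landim and Tsunoda [LT] remove monotonicity on the circle, but keep concavity.

This paper improves the theorem of [BoL] in five ways.

1. The gradient condition is removed.
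2. The dimension is arbitrary.
3. The initial profile needs no regularity and no compatibility with the boundary conditions.
4. Boundary and bulk reactions may be irreversible and degenerate, and may involve several particles. No concavity or monotonicity is assumed. In particular, the concavity hypothesis of [LT] is removed.
5. The LDP holds jointly for the density, the current and all reaction fluxes.

We do not consider reservoirs of speed $N^2$, nor the Gibbs interactions and external fields of [BFG].

**Method.** Section 3 shows that, after adding a corrector, the microscopic current is a gradient plus a local error that is small uniformly in the density. This is a dual form of Varadhan's decomposition [V, FUY]. We prove it directly, using the star–cycle decomposition of an electrical network and an argument modelled on Soardi's rough isometry theorem [LP, Ch. 9]. We also recover the Lipschitz continuity of the diffusion matrix, whose smoothness is due to Bernardin [Be].

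Sections 4 and 5 use the exponential martingales of [KOV] and the relative entropy formulation of large deviations [Ma]. As in [BLa], we keep track of the non-conservative fluxes. The constraint on a path is then linear, and Section 6 uses this to regularize paths without convexity. The first two steps there follow the scheme of [QRV, BLM, FLM].

Apart from textbook tools, the only external input is Moser's Harnack inequality.

## 2. Model and results

### The dynamics

Let $\mathbb T=\mathbb R/\mathbb Z$. The domain $\Omega$ is either the cylinder $(-1,1)\times\mathbb T^{d-1}$, with faces $\Gamma_\pm=\{x_1=\pm1\}$, or the torus $\mathbb T^d$. Correspondingly,
$$\Lambda_N=\{-N+1,\dots,N-1\}\times(\mathbb Z/N\mathbb Z)^{d-1}\quad\text{or}\quad\Lambda_N=(\mathbb Z/N\mathbb Z)^d .$$
Fix $T>0$ and put $\Omega_T=(0,T)\times\Omega$. We write $x=(x_1,x')$.

A function $g$ on $\{0,1\}^{\mathbb Z^d}$ is *local* if it depends on finitely many coordinates. Let $\tau_xg(\eta)=g(\eta_{x+\cdot})$. Let $E_\rho$ denote expectation under the Bernoulli product measure of density $\rho$. Put $\hat g(\rho)=E_\rho g$ and $\chi(\rho)=\rho(1-\rho)$.

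**Exchanges.** Fix local functions $c_1,\dots,c_d$ with values in $[\underline c,\overline c]\subset(0,\infty)$, where $c_k$ does not depend on $\eta_0,\eta_{e_k}$. A bond $b=(x,k)$ joins two sites $x,x+e_k$ of $\Lambda_N$, and $\eta^b$ is obtained by exchanging their occupations. The transition $\eta\to\eta^b$ has rate $N^2c_b(\eta)$, where $c_b=\tau_xc_k$. Within a fixed distance of the boundary, $c_b$ may instead be any function with values in $[\underline c,\overline c]$ such that $c_b(\eta^b)=c_b(\eta)$.

**Reactions.** There are finitely many *channels* $j$. Each consists of:

* a set $S_j$, equal to $\overline\Omega$, $\Gamma_-$ or $\Gamma_+$;
* a finite window $W_j\subset\mathbb Z^d$ containing $0$, with $W_j\subset\{\pm y_1\le0\}$ if $S_j=\Gamma_\pm$;
* two distinct patterns $\alpha_j,\beta_j\in\{0,1\}^{W_j}$;
* a continuous function $\lambda_j:S_j\to(0,\infty)$.

A bulk channel acts at every $x$ with $x+W_j\subset\Lambda_N$, and we put $x_N=x/N$. A channel on $\Gamma_\pm$ acts at every $x$ with $x_1=\pm(N-1)$, and we put $x_N=(\pm1,x'/N)$. If the pattern on $x+W_j$ is $\alpha_j$, the channel replaces it by $\beta_j$ at rate $N^{d-\dim S_j}\lambda_j(x_N)$.

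Thus reservoirs have speed $N$ and bulk reactions have speed $1$. Every translation-covariant finite-range mechanism is a finite sum of channels. Writing $|\alpha|$ for the number of particles in a pattern, put
$$n_j=|\beta_j|-|\alpha_j|,\qquad R_j(x,\rho)=\lambda_j(x)\,\rho^{|\alpha_j|}(1-\rho)^{|W_j|-|\alpha_j|}.$$
We usually omit $x$ from $R_j$. The set $S_j$ carries its volume or surface measure, which is a unit mass if $S_j$ is a point. The set $\Sigma_j=[0,T]\times S_j$ carries the product measure.

### Observables

Define
$$\pi^N_t=N^{-d}\sum_x\eta_x(t)\,\delta_{x/N},\qquad K_j^N=N^{-d}\sum_{\text{firings }(t,x)\text{ of }j}\delta_{(t,x_N)},$$
$$J^N(G)=N^{-d-1}\sum_{\text{exchanges }(t,x,k)}G_k(t,x/N)\,\big(\eta_x(t-)-\eta_{x+e_k}(t-)\big).$$
Embed $\overline{\Omega_T}$ in a flat torus $\mathbb K$ of dimension $d+1$. Then $X^N=(\pi^N,J^N,(K^N_j)_j)$ takes values in the Polish space
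$$\mathcal X=D([0,T];\mathcal M)\times H^{-d-3}(\mathbb K;\mathbb R^d)\times\prod_j\mathcal M_+(\Sigma_j).$$
Here $\mathcal M$ is the set of positive measures on $\overline\Omega$ of mass at most $2$. Spaces of finite measures carry the weak topology, and the first factor carries the Skorokhod topology.

Fix a measurable $\gamma:\Omega\to[0,1]$ and configurations $\eta^N$ whose empirical measures converge to $\gamma\,dx$. Let $\mathbb P_N$ be the law of the process started from $\eta^N$, with each transition labelled by its bond, or by its channel and site.

### The rate function

A *local form* is a $d$-tuple $\omega=(\omega_k)$ of local functions with $\omega_k(\eta^{(0,k)})=-\omega_k(\eta)$. Put
$$\langle\omega,\omega'\rangle_\rho=\tfrac12\sum_kE_\rho[\omega_k\omega'_k],\qquad (c\omega)_k=c_k\omega_k .$$
The basic examples, for $1\le i\le d$ and local $f$, are
$$a^i_k=\delta_{ik}(\eta_0-\eta_{e_k}),\qquad(\partial f)_k=\sum_{x\in\mathbb Z^d}\big[\tau_xf(\eta^{(0,k)})-\tau_xf(\eta)\big].$$
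The symmetric mobility and diffusion matrices are given by the usual variational formula. With $a^q=\sum_iq_ia^i$,
$$q\cdot\sigma(\rho)q=\inf_{f\text{ local}}\langle a^q+\partial f,\,c(a^q+\partial f)\rangle_\rho,\qquad D=\sigma/\chi. \tag{2.1}$$

A function $u:\Omega_T\to[0,1]$ has *finite energy* if $u\in L^2(0,T;H^1(\Omega))$ and
$$\mathscr E(u)=\int_{\Omega_T}\frac{|\nabla u|^2}{\chi(u)}<\infty .$$
On a face, $u$ denotes the trace. In quotients by $\chi$ or $\sigma$ we set $0/0=0$, and a nonzero numerator over zero is $+\infty$.

A *path* is a triple $X=(u,J,\kappa)$ such that $u$ has finite energy, $J\in L^2(\Omega_T;\mathbb R^d)$, $0\le\kappa_j\in L^1(\Sigma_j)$, and
$$\int_\Omega(u_t-\gamma)H=\int_0^t\Big[\int_\Omega J\cdot\nabla H+\sum_jn_j\int_{S_j}\kappa_jH\Big]ds \tag{2.2}$$
for all $t\in[0,T]$ and $H\in C^1(\overline\Omega)$. We regard a path as a point of $\mathcal X$ by viewing its components as densities. Let $\Psi(\kappa|R)=\kappa\log(\kappa/R)-\kappa+R$, with $\Psi(0|R)=R$ and $\Psi(\kappa|0)=\infty$ for $\kappa>0$. For a path, set
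$$\mathcal I(X)=\frac14\int_{\Omega_T}(J+D(u)\nabla u)\cdot\sigma(u)^{-1}(J+D(u)\nabla u)+\sum_j\int_{\Sigma_j}\Psi\big(\kappa_j\,|\,R_j(u)\big). \tag{2.3}$$
Set $\mathcal I=\infty$ on the rest of $\mathcal X$.

We need the dual expression. For a vector field $G$ and $\mathbf H=(H_j)$ with $H_j\in C(\Sigma_j)$, let
$$\Theta_u(G,\mathbf H)=\int_{\Omega_T}\big[G\cdot\sigma(u)G-G\cdot D(u)\nabla u\big]+\sum_j\int_{\Sigma_j}R_j(u)(e^{H_j}-1).$$
Let $u$ have finite energy, let $J$ be a distribution on $\Omega_T$, and let the $K_j$ be finite signed measures. Consider
$$\sup_{G\in C_c^\infty(\Omega_T),\ \mathbf H}\Big\{J(G)+\sum_jK_j(H_j)-\Theta_u(G,\mathbf H)\Big\}. \tag{2.4}$$
By the Riesz theorem and the variational formula for relative entropy, (2.4) is infinite unless $J\in L^2$ and each $K_j$ has a density $\kappa_j\ge0$. In that case it equals the right side of (2.3).

### Results

Our only condition on $\gamma$ says that it is not an absorbing constant.

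**(N)** If $\gamma=0$ a.e., some channel has $\alpha_j\equiv0$. If $\gamma=1$ a.e., some channel has $\alpha_j\equiv1$.

**Theorem 1.** Assume (N). Then $\mathcal I$ has compact level sets, and for every closed $\mathcal C\subset\mathcal X$ and open $\mathcal O\subset\mathcal X$,
$$\limsup_NN^{-d}\log\mathbb P_N(X^N\in\mathcal C)\le-\inf_{\mathcal C}\mathcal I,\qquad\liminf_NN^{-d}\log\mathbb P_N(X^N\in\mathcal O)\ge-\inf_{\mathcal O}\mathcal I .$$

**Theorem 2.** Assume (N). Then $\pi^N$ satisfies the LDP in $D([0,T];\mathcal M)$ with speed $N^d$ and a good rate function $I$. If $\pi_t=u_t\,dx$ for all $t$, with $0\le u\le1$ of finite energy, then
$$I(\pi)=\sup_{H\in C^1(\overline{\Omega_T})}\big\{L_u(H)-\Theta_u\big(\nabla H,(n_jH)_j\big)\big\}, \tag{2.5}$$
where $L_u(H)=\int_\Omega(u_TH_T-\gamma H_0)-\int_{\Omega_T}u\,\partial_tH$. Otherwise $I(\pi)=\infty$.

**Corollary 3.** Theorem 2.5 of [BoL] holds for every measurable $\gamma:[-1,1]\to[0,1]$.

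Condition (N) cannot be dropped. On $\mathbb T$, take the single channel $10\to11$ and start from the empty configuration. The process stays empty. However, the path $u_t=t/(2T)$, $J=0$, $\kappa=1/(2T)$ has finite cost.

Below, $C$ denotes a constant independent of $N$, whose value may change from line to line.

## 3. Correctors

Let $\mathcal G=\{\partial f:f\text{ local}\}$. Let $\mathcal Z$ be the space of local forms $z$ satisfying the gradient condition
$$\sum_kz_k=\sum_k(h_k-\tau_{e_k}h_k)\quad\text{for some local }h_1,\dots,h_d. \tag{3.1}$$

**Proposition 4.** The matrix $D$ extends to a Lipschitz function on $[0,1]$, and $\underline c\le D\le\overline c$. For every $\varepsilon\in(0,1)$ there are forms $\xi^i=a^i+\partial f_i$ and $z^i\in\mathcal Z$, with functions $h_{ik}$ as in (3.1), such that for all $\rho\in[0,1]$, all $i,k$ and all local $f$:

* (a) $\|\xi^i\|_\rho\le C$ and $\|c\xi^i-z^i\|_\rho\le\varepsilon$, with $C$ independent of $\varepsilon$;
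* (b) $\sqrt{\chi(\rho)}\,|\hat h_{ik}'(\rho)-D_{ik}(\rho)|\le\varepsilon$;
* (c) $|\langle c\xi^i,a^k+\partial f\rangle_\rho-\sigma_{ik}(\rho)|\le\varepsilon\,\|a^k+\partial f\|_\rho$.

We call $\xi=(\xi^i)$ an *$\varepsilon$-corrector*. We shall use the following elementary fact.

**(T)** The transposition of two sites $y,z$ is a product of at most $2|y-z|_1$ nearest-neighbour transpositions along a shortest lattice path.

### Step 1. Forms are flows on a graph

For $n\ge1$, let $\mathsf V_n$ be the set of translation classes $[A]$ of $n$-point subsets of $\mathbb Z^d$. For each $k$ and each $(n-1)$-point set $B\subset\mathbb Z^d\setminus\{0,e_k\}$, draw an edge $(B,k)$ from $[B\cup\{0\}]$ to $[B\cup\{e_k\}]$. Crossing an edge means moving one point to an empty neighbouring site. This gives a connected multigraph $(\mathsf V_n,\mathsf E_n)$ of degree at most $2dn$. Put $\mathsf E=\bigcup_n\mathsf E_n$.

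For a function $g$ on the vertices, let $\mathrm dg$ be its increment along edges. In $\ell^2(\mathsf E)$, let $\mathsf G$ be the closure of $\{\mathrm dg:g\text{ finitely supported}\}$. Let $\mathsf Z$ be the closure of the finitely supported divergence-free flows. These flows are spanned by the unit flows along closed walks. Clearly $\mathsf G\perp\mathsf Z$.

Let $\psi_x=p\eta_x+q$ with $p\ne0$, and let $\psi_A=\prod_{x\in A}\psi_x$. Send the edge $(B,k)$ to the form whose $k$-th component is $\psi_B(\psi_0-\psi_{e_k})$ and whose other components vanish. This defines a linear bijection $U$ from finitely supported flows to local forms. It has two properties.

* $U(\mathrm d1_{[A]})=\partial\psi_A$, directly from the definitions. Hence $\mathcal G$ is the image of the increments of finitely supported functions.
* $Uw\in\mathcal Z$ if and only if $w$ is divergence-free. Indeed,
$$\sum_k(Uw)_k=\sum_{(B,k)} w(B,k)(\psi_{B\cup\{0\}}-\psi_{B\cup\{e_k\}}).$$
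A finite sum $\sum_A g_A\psi_A$ has the form on the right of (3.1) exactly when its coefficients sum to zero on every translation class.

Write $U_\rho$ for the choice $\psi_x=(\eta_x-\rho)/\sqrt{\chi(\rho)}$, where $0<\rho<1$. The images of the edges are then orthonormal. So $U_\rho$ extends to a unitary map from $\ell^2(\mathsf E)$ onto the completion $\mathcal F_\rho$ of the local forms. In particular, $\mathcal G\perp\mathcal Z$ in $\mathcal F_\rho$.

### Step 2. $\ell^2(\mathsf E)=\mathsf G\oplus\mathsf Z$

We argue for each $n$ separately. For $n=1$ all edges are loops, so assume $n\ge2$. A flow in $\ell^2(\mathsf E_n)$ orthogonal to $\mathsf Z$ equals $\mathrm dg$ for some $g:\mathsf V_n\to\mathbb R$. We must show that $\mathrm dg\in\mathsf G$.

Let $Y=(\mathbb Z^d)^n/\mathbb Z^d$ be the group of ordered $n$-tuples modulo simultaneous translations. Join two tuples when they differ by a unit move of one entry. This is a Cayley graph of an infinite abelian group.

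Define a permutation-invariant map $s:Y\to\mathsf V_n$ as follows. For each unordered tuple modulo translations, move its entries by at most $n$ to make them distinct. Do not move them if they are already distinct. The fibres of $s$ have bounded size.

If $y,y'$ are adjacent, then $s(y),s(y')$ have representatives $A,A'$ related by a bijection of bounded displacement. Iterate this bijection from each point of $A\setminus A'$ until it leaves $A$. This matches $A\setminus A'$ with $A'\setminus A$, again with bounded displacement. By (T), $s(y)$ and $s(y')$ are at bounded graph distance. Since degrees and fibres are bounded, $\tilde g=g\circ s$ has square-summable increments on $Y$.

Subtract from $\mathrm d\tilde g$ its projection onto the closure of the increments of finitely supported functions on $Y$. The remainder is $\mathrm dh$ with $h$ harmonic. For each generator $e$, the function $h(\cdot+e)-h$ is harmonic and square-summable, so it vanishes by the maximum principle. Thus $\mathrm dg_m\to\mathrm d\tilde g$ in $\ell^2$ for some finitely supported functions $g_m$.

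By averaging, we may take the $g_m$ permutation-invariant. Their restrictions to tuples with distinct entries are then finitely supported functions on $\mathsf V_n$. Each edge of $\mathsf E_n$ lifts to an edge between such tuples, and boundedly many edges share a lift. Hence $\mathrm dg_m\to\mathrm dg$ in $\ell^2(\mathsf E_n)$.

### Step 3. The optimal corrector

Write $\rho=\sin^2\theta$. In the basis $(1,\psi_x)$, multiplication by $\eta_x$ is the orthogonal projection
$$\begin{pmatrix}\sin^2\theta&\sin\theta\cos\theta\\ \sin\theta\cos\theta&\cos^2\theta\end{pmatrix}.$$
Each $c_k$ is a polynomial in finitely many $\eta_x$ with $x\ne0,e_k$. So $\mathsf C(\theta)=U_\rho^{-1}cU_\rho$ is obtained by substituting these commuting projections into the polynomials $c_k$.

This substitution defines a self-adjoint operator $\mathsf C(\theta)$ for every real $\theta$. It is smooth in operator norm, $\pi$-periodic, and satisfies $\underline c\le\mathsf C(\theta)\le\overline c$. Multiplication by $(-1)^{|B|}$ conjugates $\mathsf C(\theta)$ to $\mathsf C(-\theta)$, preserves $\mathsf G$, and fixes $\mathsf a^i=1_{(\emptyset,i)}$.

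Let $\Pi$ be the projection onto $\mathsf G$, and put
$$\mathsf x^i(\theta)=\mathsf a^i-\big(\Pi\mathsf C(\theta)|_{\mathsf G}\big)^{-1}\Pi\mathsf C(\theta)\mathsf a^i .$$
This vector is smooth in $\theta$. We have $\mathsf C\mathsf x^i\perp\mathsf G$, so $\mathsf C\mathsf x^i\in\mathsf Z$ by Step 2. Since $a^i=\sqrt\chi\,U_\rho\mathsf a^i$, formula (2.1) gives
$$D_{ik}(\sin^2\theta)=\langle\mathsf x^i(\theta),\mathsf C(\theta)\mathsf x^k(\theta)\rangle .$$
The $\mathsf a^i$ are orthonormal and orthogonal to $\mathsf G$, so $\underline c\le D\le\overline c$.

The right side is smooth, even and $\pi$-periodic. Its derivative therefore vanishes at $0$ and $\pi/2$, and between them it is bounded by $C\sin2\theta=C\,d\rho/d\theta$. Hence $D$ is Lipschitz.

Set $\xi^{*i}_\rho=\sqrt\chi\,U_\rho\mathsf x^i(\theta)$. Then $\|\xi^{*i}_\rho\|_\rho\le C\sqrt\chi$, and
$$\langle c\xi^{*i}_\rho,a^k+\partial f\rangle_\rho=\sigma_{ik}(\rho)\quad\text{for all local }f. \tag{3.2}$$

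### Step 4. Coefficients depending on the density

Consider bounded families $(\omega_\rho)_{0<\rho<1}$ with $\omega_\rho\in\mathcal F_\rho$, normed by $\sup_\rho\|\omega_\rho\|_\rho$. A local form is a constant family. Bars denote closures in this norm.

*Claim.* The spaces $\overline{\mathcal G}$ and $\overline{\mathcal Z}$ are stable under multiplication by functions in $C[0,1]$.

By the Weierstrass theorem, it suffices to treat multiplication by $\rho$. Let $\bar\eta_\ell$ be the average of $\eta$ on $[-\ell,\ell]^d$. Then $\sup_\rho E_\rho(\bar\eta_\ell-\rho)^2\to0$.

First consider $\mathcal G$. An exchange changes $O(\ell^{d-1})$ translates of $\bar\eta_\ell$, each by $O(\ell^{-d})$. Hence
$$\partial(f\bar\eta_\ell)_k=\sum_x\big[\tau_xf(\eta^{(0,k)})-\tau_xf(\eta)\big]\tau_x\bar\eta_\ell+O(1/\ell).$$
The sum has a fixed finite number of terms, so $\partial(f\bar\eta_\ell)\to\rho\,\partial f$.

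For $\mathcal Z$, use Step 1 with $\psi_x=\eta_x$, and write $\eta_A=\prod_{x\in A}\eta_x$. A closed walk in $\mathsf V_n$ lifts to sets $A_0,\dots,A_m=A_0+y$, where step $s$ uses a bond $(x_s,k_s)$. We call $y$ its displacement. The corresponding form is
$$z_k=\sum_{s:\,k_s=k}\tau_{-x_s}(\eta_{A_{s-1}}-\eta_{A_s}), \tag{3.3}$$
and these forms span $\mathcal Z$. Let $\mathcal Z_0$ be the span of those with $y=0$.

If $y=0$, multiply each difference $\eta_{A_{s-1}}-\eta_{A_s}$ in (3.3) by $\bar\eta_\ell$ before translating. For large $\ell$ the result is a local form. It belongs to $\mathcal Z$, because the untranslated terms sum to zero. It converges to $\rho z$. Thus $\rho\,\overline{\mathcal Z_0}\subset\overline{\mathcal Z}$.

Next, start from $\{Le_1,2Le_1,\dots,nLe_1\}$ with $L\ge3$, and move the points by $e_k$ one after another. This walk has displacement $e_k$, and its form is
$$z^{L,k}=a^k\sum_{s=1}^n\eta_{B_{s,L}},\qquad B_{s,L}=\{(r-s)Le_1+1_{r<s}e_k:\ 1\le r\le n,\ r\ne s\}.$$
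For fixed $s$, the sets $B_{s,L}$ with $L=3n,(3n)^2,\dots$ are disjoint. So the Cesàro averages of $z^{L,k}$ along this sequence converge to $n\rho^{n-1}a^k$. Therefore $\rho^{n-1}a^k\in\overline{\mathcal Z}$ for every $n\ge1$.

Finally, take any $z$ as in (3.3). Join its walk to the special walks by paths traversed once in each direction. This shows that $z-\sum_ky_kz^{L,k}\in\mathcal Z_0$. Averaging over $L$ gives
$$z-n\rho^{n-1}\sum_ky_ka^k\in\overline{\mathcal Z_0}.$$
Multiplying by $\rho$ gives $\rho z\in\overline{\mathcal Z}$. The claim follows.

### Step 5. Conclusion

The maps $\rho\mapsto\sqrt\chi(\mathsf x^i-\mathsf a^i)\in\mathsf G$ and $\rho\mapsto\sqrt\chi\,\mathsf C\mathsf x^i\in\mathsf Z$ are continuous and vanish at $0$ and $1$. By a partition of unity, each is a uniform limit of finite sums $\sum_r\vartheta_r(\rho)w_r$ with $\vartheta_r\in C_c(0,1)$. Here $w_r$ is a finitely supported flow, with $U_\rho w_r$ in $\mathcal G$ or in $\mathcal Z$ respectively.

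The curve $\rho\mapsto U_\rho w_r$ is continuous and stays in a fixed finite-dimensional subspace of $\mathcal G$ or $\mathcal Z$. Step 4 therefore gives
$$\xi^{*i}-a^i\in\overline{\mathcal G},\qquad c\xi^{*i}\in\overline{\mathcal Z}.$$
Choose $\xi^i\in a^i+\mathcal G$ and $z^i\in\mathcal Z$ sufficiently close to $\xi^{*i}$ and $c\xi^{*i}$. Then (a) holds, and (c) follows from (3.2).

For (b), multiply (3.1) by $-\sum_xx_k(\eta_x-\rho)$, summed over a large box, and take expectations. By antisymmetry, the left side gives $\langle z,a^k\rangle_\rho$. By translation invariance, the right side gives $\sum_xE_\rho[h_k(\eta_x-\rho)]=\chi\hat h_k'$. Hence
$$|\chi\hat h'_{ik}-\sigma_{ik}|=|\langle z^i-c\xi^{*i},a^k\rangle_\rho|\le\varepsilon\sqrt\chi .$$
At $\rho=0,1$ the assertions (a)–(c) are trivial. ∎

## 4. Laws of bounded entropy

In this section $\mathbb Q_N$ are laws on labelled trajectories with relative entropy
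$$\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)\le MN^d .$$
The index $N$ may run along a subsequence. We write $\mathbb E$ for expectation under $\mathbb Q_N$. Constants may depend on $M$.

**Proposition 5.** The laws of $X^N$ under $\mathbb Q_N$ are tight. If $X^N\to X$ in law, then
$$\mathbb E\,\mathcal I(X)\le\liminf_NN^{-d}\operatorname{Ent}(\mathbb Q_N|\mathbb P_N).$$

### 4.1. A basic estimate

The entropy inequality gives
$$\mathbb E\max_{i\le m}Y_i\le N^{-d}\Big(\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)+\log m+\max_i\log E_{\mathbb P_N}e^{N^dY_i}\Big). \tag{4.1}$$
Let $r_e(\eta)$ be the rate of the transition labelled $e$. For bounded measurable $A_e(t,\eta)$, the exponential martingale gives
$$E_{\mathbb P_N}\exp\Big\{\sum_{\text{transitions }(t,e)}A_e(t,\eta(t-))-\int_0^T\sum_er_e\,(e^{A_e}-1)\,dt\Big\}=1. \tag{4.2}$$

A *lattice form* is a family of bounded measurable functions $\omega_b(t,\eta)$, indexed by bonds, with $\omega_b(t,\eta^b)=-\omega_b(t,\eta)$. Then $c\omega=(c_b\omega_b)$ is also a lattice form. Put
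$$\mathsf S(\omega)=N^{-d-1}\sum_{\text{exchanges }(t,b)}\omega_b(t,\eta(t-)),$$
$$\mathsf A(\omega)=N^{1-d}\int_0^T\sum_b\omega_b(t,\eta(t))\,dt,\qquad\mathsf W(\omega)=N^{-d}\int_0^T\sum_b\omega_b(t,\eta(t))^2\,dt .$$

**Lemma 6.** For $\mu>0$ and lattice forms $\omega^1,\dots,\omega^m$ with $m\le N^6$,
$$\mathbb E\max_i\big\{|\mathsf A(\omega^i)|-C\mu\mathsf W(\omega^i)\big\}\le C/\mu. \tag{4.3}$$
If $\mu\|\omega^i\|_\infty\le N$ for all $i$, the same bound holds with $\mathsf S$ in place of $\mathsf A$. In particular,
$$\mathbb E|\mathsf A(\omega)|\le C(\mathbb E\mathsf W(\omega))^{1/2},\qquad\mathbb E|\mathsf S(\omega)|\le C\|\omega\|_\infty. \tag{4.4}$$

*Proof.* Let $\nu$ be the uniform measure on configurations, let $\int g^2d\nu=1$, and write $g^b(\eta)=g(\eta^b)$. Each reaction is injective on its domain, and the reaction intensities sum to $O(N^d)$. By Cauchy–Schwarz, the generator $\mathcal L_N$ therefore satisfies
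$$\int g\,\mathcal L_Ng\,d\nu\le-\frac{\underline cN^2}2\sum_b\int(g^b-g)^2d\nu+CN^d .$$
By antisymmetry and Young's inequality,
$$N\!\int\omega_bg^2d\nu=\frac N2\int\omega_b(g-g^b)(g+g^b)\,d\nu\le\frac{\underline cN^2}2\int(g^b-g)^2d\nu+\frac1{2\underline c}\int\omega_b^2g^2d\nu .$$
So the Feynman–Kac propagator with potential $\sum_b(N\omega_b-\omega_b^2/(2\underline c))$ has norm at most $e^{CN^d}$ in $L^2(\nu)$. A deterministic initial state costs at most a factor $2^{|\Lambda_N|}$. Hence
$$E_{\mathbb P_N}\exp\big(N^d\{\mathsf A(\omega)-\mathsf W(\omega)/(2\underline c)\}\big)\le e^{CN^d}.$$
Apply this to $\pm\mu\omega^i$ and use (4.1) to obtain (4.3).

If $\|\omega\|_\infty\le N$, take $A_b=\omega_b/N$ in (4.2). Since $e^x-1\le x+x^2$ for $|x|\le1$,
$$E_{\mathbb P_N}\exp\big(N^d\{\mathsf S(\omega)-\mathsf A(c\omega)-\overline c\,\mathsf W(\omega)\}\big)\le1 .$$
This gives (4.3) for $\mathsf S(\omega)-\mathsf A(c\omega)$, and hence for $\mathsf S(\omega)$. The first bound in (4.4) follows by optimizing $\mu$. The second follows by taking $\mu=1/\|\omega\|_\infty$. ∎

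For a vector field $G$ and local forms $\zeta=(\zeta^1,\dots,\zeta^d)$, define
$$(G\zeta)_{(x,k)}=\sum_iG_i(t,x/N)\,\tau_x\zeta^i_k .$$
This is a lattice form for large $N$ if $G$ vanishes near $\partial\Omega$. For $\zeta=a$ no support condition is needed, and $J^N(G)=\mathsf S(Ga)$.

### 4.2. Tightness

By (4.4), the Fourier coefficients of $J^N$ have uniformly bounded first moments. Hence $\mathbb E\|J^N\|_{H^{-d-2}}\le C$, and $J^N$ is tight in $H^{-d-3}$.

Under $\mathbb P_N$, the number of reactions in a time interval of length $\delta$ is dominated by a Poisson variable of mean $C\delta N^d$. By (4.1), $\mathbb EK_j^N(\Sigma_j)\le C$, so $K_j^N$ is tight.

For smooth $H$ on $\overline\Omega$, with discrete gradient $\nabla^NH$,
$$\langle\pi^N_t-\pi^N_s,H\rangle=J^N(1_{(s,t]}\nabla^NH)+\sum_jK^N_j\big(1_{(s,t]}(n_jH+O(1/N))\big). \tag{4.5}$$
Consider the pairs $s<t$ in the grid of mesh $TN^{-3}$ with $t-s\le\delta$. By Lemma 6, the Poisson bound and (4.1), the expected maximum of the absolute value of (4.5) over these pairs is at most
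$$C_H\big(\mu^{-1}+\mu\delta+\mu^{-1}e^\mu\delta\big)$$
for each fixed $\mu$ and large $N$. This tends to zero as $\delta\to0$ and then $\mu\to\infty$.

Under $\mathbb P_N$, the number of all transitions in one grid interval is dominated by a Poisson variable of mean $CN^{d-1}$. By (4.1), its maximum over the grid intervals has $\mathbb Q_N$-expectation $o(N^d)$. Each transition changes $\langle\pi^N,H\rangle$ by $O(N^{-d})$. Thus $\pi^N$ is tight and its limit points are continuous.

Now suppose that $X^N\to X=(\pi,J,K)$ in law. By Skorokhod's theorem, realize the processes on one probability space so that the convergence is almost sure. The exclusion rule gives $\pi_t=u_t\,dx$ with $0\le u\le1$. Lemma 6 and Fatou's lemma, followed by optimization in $\mu$, give
$$\mathbb E|J(G)|\le C\|G\|_{L^2(\Omega_T)}\qquad\text{for all }G\in C^\infty(\mathbb K;\mathbb R^d). \tag{4.6}$$

### 4.3. Local equilibrium and energy

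**Lemma 7.** The density $u$ has finite energy almost surely, and $\mathbb E\mathscr E(u)\le C$. Let $S$ be $\overline\Omega$ or a face. Let $g$ be local, and supported in the inward half-space if $S$ is a face. For $G\in C([0,T]\times S)$,
$$\int_0^TN^{-\dim S}\sum_xG(t,x_N)\,\tau_xg(\eta(t))\,dt\longrightarrow\int_0^T\!\!\int_SG\,\hat g(u)\quad\text{in mean}. \tag{4.7}$$
The sum runs over the sites attached to $S$ at which $\tau_xg$ is defined. The conclusion also holds for deterministic coefficients $G^N$ whose lattice step functions converge in $L^1$ to an integrable $G$.

*Proof.* The last assertion follows from (4.7) by approximation, since $g$ is bounded. By linearity we may take $g=\eta_A$ with $A=\{y_1,\dots,y_n\}$.

*Bulk.* We may assume that $G$ vanishes near $\partial\Omega$. Let $\ell=\lfloor\varepsilon N\rfloor$. The function $\bar\eta_\ell^{\,n}$ is the average of $\eta_{z_1}\cdots\eta_{z_n}$ over $z_1,\dots,z_n\in[-\ell,\ell]^d$. Outside a fraction $O(\ell^{-d})$ of the tuples, the $2n$ points $y_i,z_i$ are distinct.

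For such a tuple, (T) writes $\eta_A-\eta_{z_1}\cdots\eta_{z_n}$ as a telescoping sum of $O(\ell)$ terms. Each term is bounded by $1$ and is odd under one nearest-neighbour exchange. Sum over translates and average over tuples. The error made by replacing $g$ with $\bar\eta_\ell^{\,n}$ in (4.7) is then $\mathsf A(\omega)+O(\ell^{-d})$, for a lattice form with $\|\omega\|_\infty\le C\ell/N$.

By (4.4), this error has mean absolute value at most $C\varepsilon+o(1)$. As $N\to\infty$, the block averages converge to averages of $u_t$ over cubes. Letting $\varepsilon\to0$ proves the bulk case.

*Energy.* For $G\in C_c^\infty(\Omega_T;\mathbb R^d)$, summation by parts and the bulk case give
$$\mathsf A(Ga)\to\int_{\Omega_T} u\operatorname{div}G,\qquad\mathsf W(Ga)\to2\int_{\Omega_T}\chi(u)|G|^2 .$$
Apply (4.3) with $\mu=1$ to the first $m$ members of a $C^1$-dense sequence of such fields, starting with $0$. Letting $N\to\infty$ and then $m\to\infty$ gives
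$$\mathbb E\sup_G\Big\{\int_{\Omega_T} u\operatorname{div}G-C\int_{\Omega_T}\chi(u)|G|^2\Big\}\le C .$$
The Riesz theorem gives the energy bound.

*Boundary.* Take $S=\Gamma_-$; the other face is symmetric. For $0\le r\le\varepsilon N$, move $A$ to $A+re_1$ by $r$ unit translations. In each, move the points one at a time, starting with those of largest first coordinate. Each layer of bonds is used at most $n$ times.

The error made by replacing $g$ with $\tau_{re_1}g$ in (4.7) is thus $\mathsf A(\omega)$, where $\omega$ is bounded and supported on $O(\varepsilon N^d)$ bonds. Its mean absolute value is at most $C\sqrt\varepsilon$. Average over $r$ and apply the bulk case. The limit is the normal average of $G\hat g(u)$ over a strip of width $\varepsilon$. As $\varepsilon\to0$, it converges to the boundary integral of the trace. ∎

### 4.4. The current

**Lemma 8.** Let $G\in C_c^\infty(\Omega_T;\mathbb R^d)$ and let $\xi$ be an $\varepsilon$-corrector. Then
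$$\mathbb E|\mathsf S(G\xi)-J^N(G)|\to0,\qquad\limsup_N\mathbb E\Big|\mathsf A(c\,G\xi)+\int_{\Omega_T}G\cdot D(u)\nabla u\Big|\le C\varepsilon\|G\|_2 .$$

*Proof.* Put $\Phi(t,\eta)=\sum_{x,i}G_i(t,x/N)\tau_xf_i(\eta)$ and $\omega_b=\Phi(t,\eta^b)-\Phi(t,\eta)$. The lattice form $G\xi-Ga-\omega$ is $O(1/N)$. By (4.4), its contribution to $\mathsf S$ vanishes in mean.

The quantity $N^{d+1}\mathsf S(\omega)$ is the sum of the jumps of $\Phi$ at exchanges. The function $\Phi$ vanishes at times $0$ and $T$, satisfies $\partial_t\Phi=O(N^d)$, and changes by $O(1)$ at each reaction. Hence
$$|\mathsf S(\omega)|\le CN^{-1}\Big(1+\sum_jK^N_j(\Sigma_j)\Big).$$
This proves the first assertion.

For large $N$, we have $c\,G\xi=Gz+G(c\xi-z)$. By (4.4), Lemma 7 and Proposition 4(a), the second term contributes at most $C\varepsilon\|G\|_2$ in the limit. By (3.1), summation by parts and Lemma 7,
$$\mathsf A(Gz)\to\sum_{i,k}\int_{\Omega_T}\partial_kG_i\,\hat h_{ik}(u)=-\sum_{i,k}\int_{\Omega_T} G_i\,\hat h_{ik}'(u)\,\partial_ku\quad\text{in mean}.$$
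By Proposition 4(b), replacing $\hat h'_{ik}$ with $D_{ik}$ costs at most $C\varepsilon\|G\|_2\,\mathscr E(u)^{1/2}$. The energy bound completes the proof. ∎

### 4.5. Proof of Proposition 5

Fix $G\in C_c^\infty(\Omega_T;\mathbb R^d)$, continuous functions $H_j$, and an $\varepsilon$-corrector $\xi$. In (4.2), take $A=(G\xi)_b/N$ for exchanges and $A=H_j(t,x_N)$ for reactions. The exchange part of the exponent, divided by $N^d$, is
$$\mathsf S(G\xi)-\mathsf A(c\,G\xi)-\frac1{2N^d}\int_0^T\sum_bc_b(G\xi)_b^2\,dt+O(1/N).$$
By Lemma 7, the quadratic term converges to $\int\sum_{i,k}G_iG_k\langle c\xi^i,\xi^k\rangle_u$. By Proposition 4, this equals $\int G\cdot\sigma(u)G+O(\varepsilon)$.

Apply Lemma 8 to the first two terms and Lemma 7 to the reactions. The full exponent, divided by $N^d$, is then
$$J^N(G)+\sum_jK_j^N(H_j)-\Theta_u(G,\mathbf H),$$
up to an error whose mean absolute value is at most $C_G\varepsilon+o(1)$.

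Apply (4.1) to finitely many pairs $(G,\mathbf H)$, one of which is $(0,0)$. Let $N\to\infty$ using Fatou's lemma, and then let $\varepsilon\to0$. Finally, exhaust a countable dense family of pairs. We find that the expectation of (2.4) is at most $\liminf N^{-d}\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)$.

In particular, almost surely each $K_j$ has a density, and $J$ agrees with an $L^2$ function on test fields in $C_c^\infty(\Omega_T)$. A smooth field on $\mathbb K$ can be approximated in $L^2(\Omega_T)$ by such fields. So (4.6) shows that $J$ is almost surely this function extended by zero.

It remains to check (2.2). Take $s=0$ in (4.5) and integrate against $-\vartheta'(t)$, where $\vartheta$ is smooth and $\vartheta(T)=0$. By (4.4) we may replace $\nabla^NH$ with $\nabla H$. Passing to the limit gives (2.2) in the sense of distributions in $t$. Both sides are continuous, so it holds for all $t$. By density it holds almost surely for all $H\in C^1(\overline\Omega)$. Thus $X$ is almost surely a path, and (2.4) equals $\mathcal I(X)$. ∎

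## 5. Tilted dynamics

A *control* is a pair $(F,\phi)$ with $F\in L^2(\Omega_T;\mathbb R^d)$ and $0\le\phi_j\in L^\infty(\Sigma_j)$. A path *solves* this control if
$$J=-D(u)\nabla u+2\sigma(u)F,\qquad\kappa_j=\phi_jR_j(u). \tag{5.1}$$
Its cost is then
$$\mathcal I(X)=\int_{\Omega_T}F\cdot\sigma(u)F+\sum_j\int_{\Sigma_j}R_j(u)\Psi(\phi_j|1).$$

**Lemma 9.** For every control and every $\varepsilon\in(0,1)$, there are laws $\mathbb Q_N$ of entropy $O(N^d)$ with the following property. Along any subsequence on which $X^N\to X$ in law, $X$ almost surely solves the control, and
$$\limsup N^{-d}\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)\le\mathbb E\,\mathcal I(X)+C\varepsilon\|F\|_2^2 .$$
In particular, every control has a solution.

*Proof.* Approximate $F$ in $L^2$ by fields in $C_c^\infty(\Omega_T)$. Approximate $\phi_j$ in $L^1$ by uniformly bounded, positive, continuous functions. Running through these approximations slowly enough gives $F^N$ and $\phi_j^N$ such that:

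* $\|F^N\|_\infty\le\sqrt N$, and $F^N$ vanishes within distance $N^{-1/2}$ of $\partial\Omega$;
* their lattice step functions converge to $F$ in $L^2$ and to $\phi_j$ in $L^1$.

Let $\xi$ be an $\varepsilon$-corrector and put $\omega=F^N\xi$. For large $N$, define $\mathbb Q_N$ by multiplying the exchange rates by $1+\omega_b/N$ and the reaction rates by $\phi^N_j(t,x_N)$.

The relative entropy is the expectation of $\int_0^T\sum_er_e\Psi(m_e|1)\,dt$, where $m_e$ is the multiplier of the rate $r_e$. Since $\Psi(1+x|1)=\frac12x^2(1+O(x))$, the entropy is $O(N^d)$, and Section 4 applies. By Lemma 7, the entropy divided by $N^d$ converges along the subsequence to
$$\mathbb E\Big[\int_{\Omega_T}\sum_{i,k}F_iF_k\langle c\xi^i,\xi^k\rangle_u+\sum_j\int_{\Sigma_j}R_j(u)\Psi(\phi_j|1)\Big].$$
By Proposition 4, the stated bound follows once (5.1) is proved.

Under $\mathbb Q_N$, for continuous $H$, the variable $K_j^N(H)$ differs from its compensator by a martingale of variance $O(N^{-d})$. Lemma 7 gives $\kappa_j=\phi_jR_j(u)$.

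Let $\xi'$ be an $\varepsilon'$-corrector and let $G\in C_c^\infty(\Omega_T;\mathbb R^d)$. The variable
$$\mathsf S(G\xi')-\mathsf A(c\,G\xi')-N^{-d}\int_0^T\sum_bc_b\,(G\xi')_b\,\omega_b\,dt$$
is the terminal value of a martingale of variance $O(N^{-d})$. By Lemma 7, its last term converges to $2\int\sum_{i,k}G_iF_k\langle c\xi'^i,\xi^k\rangle_u$. By Proposition 4(c), this equals $2\int G\cdot\sigma(u)F+O(\varepsilon')$. Apply Lemma 8 and let $\varepsilon'\to0$. This gives the first identity in (5.1). ∎

Call a channel *dissipative* if $\rho\mapsto n_jR_j(x,\rho)$ is nonincreasing. Channels with $\alpha_j\equiv0$ or $\alpha_j\equiv1$ are dissipative.

Call a path *regular* if it solves a control $(F,\phi)$ and there is $\delta\in(0,T)$ such that:

* on $[0,\delta]$, $\phi_j=0$ for every channel that is not dissipative;
* on $[\delta,T]$, both $F$ and $\nabla u$ are bounded.

**Lemma 10.** A regular path is the only solution of this control.

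*Proof.* We combine an $L^1$ estimate, as in [FLM, Section 7], with an $L^2$ estimate. Let $u$ be the density of the regular path, let $v$ be the density of another solution, and put $w=v-u$.

By (2.2) and (5.1), we have $w\in L^2(0,T;H^1)$, $\partial_tw\in L^2(0,T;(H^1)^*)$ and $w_0=0$. Since $D$ and $\sigma$ are Lipschitz, the difference of the currents is $-D(v)\nabla w+r$, where $|r|\le C|w|(|\nabla u|+|F|)$.

Let $\varphi\in C^2(\mathbb R)$ be convex with bounded second derivative. The chain rule and Young's inequality give
$$\begin{aligned}\frac d{dt}\int_\Omega\varphi(w)+\frac{\underline c}2\int_\Omega\varphi''(w)|\nabla w|^2\le{}&C\int_\Omega\varphi''(w)\,w^2\,(|\nabla u|^2+|F|^2)\\&+\sum_j\int_{S_j}\phi_jn_j\big(R_j(v)-R_j(u)\big)\varphi'(w).\end{aligned}$$

On $[0,\delta]$, take $\varphi(w)=\sqrt{w^2+s^2}-s$. The last sum is nonpositive, and $w^2\varphi''(w)\le s$. Since $\nabla u$ and $F$ belong to $L^2$, integrating in time and letting $s\downarrow0$ gives $w=0$ on $[0,\delta]$.

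On $[\delta,T]$, take $\varphi(w)=w^2$. The right side is at most $C\|w\|_{L^2(\Omega)}^2+C\|w\|^2_{L^2(\partial\Omega)}$. The trace inequality
$$\|w\|^2_{L^2(\partial\Omega)}\le s\|\nabla w\|_2^2+C_s\|w\|_2^2,$$
with $s$ small, and Gronwall's lemma give $w=0$. The fluxes then agree by (5.1). ∎

## 6. Approximation by regular paths

**Proposition 11.** Assume (N). If $\mathcal I(X)<\infty$, there are regular paths $X_n\to X$ with $\limsup_n\mathcal I(X_n)\le\mathcal I(X)$.

*Proof.* We make three successive approximations and conclude by a diagonal argument. In *Case A*, $\gamma$ is not a.e. equal to either of the constants $0$, $1$. In *Case B*, $\gamma=0$, and $j_0$ is a channel with $\alpha_{j_0}\equiv0$. The case $\gamma=1$ reduces to Case B by exchanging particles and holes.

On the cylinder, *reflection* means extension across $x_1=\pm1$ to the torus $(\mathbb R/4\mathbb Z)\times\mathbb T^{d-1}$. Scalars and tangential components are extended evenly, and normal components oddly. A continuity equation without boundary sources reflects to a continuity equation on this torus.

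**Step 0: a reference path.** Fix a small $\delta>0$. By Lemma 9, choose a path $Z$, with density $\bar u$, that solves the following control.

* In Case A, $F=0$ and $\phi=0$. Here $Z$ does not depend on $\delta$.
* In Case B, $F=0$, $\phi_{j_0}=1_{[0,\delta/8]}$, and the other $\phi_j$ vanish.

After time $\delta/8$, the mass of $\bar u$ is constant and lies strictly between $0$ and $|\Omega|$. This is clear in Case A. In Case B the mass is nondecreasing and at most $C\delta$. It cannot remain zero on $[0,\delta/8]$, because $R_{j_0}(x,0)>0$.

On $(\delta/8,T)$, after reflection if necessary, both $\bar u$ and $1-\bar u$ are nonnegative weak solutions of $\partial_tv=\operatorname{div}(A\nabla v)$ on a torus. The matrix $A(t,x)$ is symmetric, measurable, bounded and uniformly elliptic. For such solutions, Moser's Harnack inequality [Mo] gives
$$\sup_xv(t_1,x)\le C\inf_xv(t,x)\qquad\text{for }\delta/8<t_1<t_2\le t<T,$$
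where $C$ depends on $t_1,t_2$ but not on $t$. Both solutions have positive mass. Hence $\bar u$ is bounded away from $0$ and $1$ on $[\delta/4,T]$.

**Step 1: an initial interval without reactions.** Define $X^\delta$ as follows.

* In Case A, follow $Z$ on $[0,\delta]$. Then retrace it on $[\delta,2\delta]$, reversing the current.
* In Case B, stay at density $0$ with zero fluxes on $[0,2\delta]$.

At time $2\delta$ the density is $\gamma$. From then on, follow $X$ delayed by $2\delta$.

The inserted piece costs at most $C\delta$ in Case B. In Case A it costs at most
$$C\delta+C\int_0^\delta\!\!\int_\Omega\frac{|\nabla\bar u|^2}{\chi(\bar u)}.$$
Thus $\limsup_{\delta\to0}\mathcal I(X^\delta)\le\mathcal I(X)$. Also $X^\delta\to X$, by weak continuity of the densities and continuity of translations in $L^1$ and $L^2$.

**Step 2: moving away from $0$ and $1$.** Fix $\delta$ and write $X^\delta=(u,J,\kappa)$. For $0<\varepsilon\le1/2$, put
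$$X^{\delta,\varepsilon}=(u^\varepsilon,J^\varepsilon,\kappa^\varepsilon)=(1-\varepsilon)X^\delta+\varepsilon Z .$$
This triple satisfies (2.2) and converges to $X^\delta$ as $\varepsilon\to0$.

On $[0,\delta]$ it satisfies (5.1) with $F\in L^2$, with $0\le\phi_j\le\varepsilon$, and with only dissipative channels active. In Case A this holds because it equals $Z$ there. In Case B we have $u^\varepsilon=\varepsilon\bar u$ there, so
$$|J^\varepsilon+D(u^\varepsilon)\nabla u^\varepsilon|=\varepsilon\big|(D(\varepsilon\bar u)-D(\bar u))\nabla\bar u\big|\le C\chi(u^\varepsilon)|\nabla\bar u|,$$
and $\kappa^\varepsilon_{j_0}\le\varepsilon R_{j_0}(\bar u)\le\varepsilon R_{j_0}(u^\varepsilon)$.

We show that $\mathcal I(X^{\delta,\varepsilon})\to\mathcal I(X^\delta)$. The function $(\rho,q)\mapsto|q|^2/\chi(\rho)$ is convex. So the energy density and the first integrand of (2.3) for $X^{\delta,\varepsilon}$ are both bounded by
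$$C\,\frac{|J|^2+|\nabla u|^2}{\chi(u)}+C\varepsilon\,\frac{|\nabla\bar u|^2}{\chi(\bar u)},$$
which is integrable. Where $0<u<1$, the integrand converges pointwise. Where $\chi(u)=0$, we have $J=\nabla u=0$ a.e., and the displayed bound tends to zero. Dominated convergence applies.

For the reactions, the explicit form of $R_j$ gives $R_j(u^\varepsilon)\ge2^{-|W_j|}R_j(u)$. On $[\delta,T]$ we have $\kappa^\varepsilon=(1-\varepsilon)\kappa$, so
$$\Psi(\kappa_j^\varepsilon|R_j(u^\varepsilon))\le\kappa_j\log^+\frac{\kappa_j}{R_j(u)}+C\kappa_j+C .$$
The right side is integrable. On $[0,\delta]$ we have $\kappa_j=0$ and $\kappa_j^\varepsilon\le\varepsilon R_j(u^\varepsilon)$, so the integrand is bounded. On both intervals it converges pointwise to $\Psi(\kappa_j|R_j(u))$, and dominated convergence applies again.

**Step 3: smoothing.** Fix $\delta$ and $\varepsilon$, and now write $(u,J,\kappa)$ for $X^{\delta,\varepsilon}$. On $[\delta/4,T]$, the density takes values in a compact interval $I_0\subset(0,1)$. Moreover $\kappa=0$ on $[\delta/4,\delta]$, and $\kappa_j\log^+\kappa_j$ is integrable.

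Consider triples $(u^n,J^n,\kappa^n)$ on $[\delta/2,T]$ with densities in $I_0$. Say that they converge *strongly* if:

* $u^n$ converges in $L^2(\delta/2,T;H^1)$ and in $C([\delta/2,T];\mathcal M)$;
* $J^n$ converges in $L^2$;
* $\kappa^n_j$ converges in $L^1$, and the functions $\kappa_j^n\log^+\kappa_j^n$ are uniformly integrable.

On $I_0$, the functions $D$, $\sigma^{-1}$, $R_j$ and $\log R_j$ are bounded and continuous. By the trace theorem and Vitali's theorem, the cost on $[\delta/2,T]$ is continuous under strong convergence.

First convolve all components in $t$ and in the periodic variables. Use a smooth probability kernel that involves only past times, at distance less than $\delta/4$. This preserves the continuity equation. As the kernel concentrates, the result converges strongly to $(u,J,\kappa)$; uniform integrability follows from Jensen's inequality for $s\log^+s$. If $\Omega$ is the torus, the resulting $\nabla u$, $J$ and $\kappa$ are bounded.

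On the cylinder we must also smooth in $x_1$. For the triple just obtained, the inflows $b_\pm(t,x')=\sum_{j:S_j=\Gamma_\pm}n_j\kappa_j$ are smooth. Put
$$B=\Big(\frac{1-x_1}2\,b_--\frac{1+x_1}2\,b_+\Big)e_1 .$$
After integration by parts, the continuity equation reads
$$\frac d{dt}\int_\Omega uH=\int_\Omega(J-B)\cdot\nabla H+\int_\Omega\Big(\sum_{j:S_j=\overline\Omega}n_j\kappa_j+\frac{b_++b_-}2\Big)H .$$
It now has no boundary source. Reflect $u$, $J-B$ and the bulk $\kappa_j$, and convolve them in $x_1$ with a smooth even probability kernel. Then add $B$ back to the current, and leave the boundary $\kappa_j$ unchanged.

Since $b_++b_-$ does not depend on $x_1$, the continuity equation still holds. The new $\nabla u$, $J$ and $\kappa$ are bounded, and the convergence is again strong as the kernel concentrates.

We have thus obtained triples $(u^n,J^n,\kappa^n)$ on $[\delta/2,T]$ that satisfy the continuity equation, have bounded $\nabla u^n,J^n,\kappa^n$, and converge strongly to $(u,J,\kappa)$. For $t\in[\delta/2,\delta]$ we have $\kappa^n=0$ and $\int_\Omega u^n_t=\int_\Omega u_t$. For these $t$, solve $-\Delta p^n_t=u^n_t-u_t$, with Neumann conditions on the cylinder. Then $\|\nabla p_t^n\|_2\le C\|u^n_t-u_t\|_2$.

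Let $\vartheta:[0,T]\to[0,1]$ be smooth, equal to $0$ on $[0,\delta/2]$ and to $1$ on $[\delta,T]$. Define
$$\tilde u^n=(1-\vartheta)u+\vartheta u^n,\qquad\tilde J^n=(1-\vartheta)J+\vartheta J^n+\vartheta'\nabla p^n,\qquad\tilde\kappa^n=(1-\vartheta)\kappa+\vartheta\kappa^n .$$
This is a path. It coincides with $X^{\delta,\varepsilon}$ before time $\delta/2$ and converges strongly to it afterwards. So it converges in $\mathcal X$, and its cost converges.

It is also regular. On $[0,\delta/2]$, use the control found in Step 2. On $[\delta/2,T]$ the density lies in $I_0$, so (5.1) defines $F\in L^2$ and bounded $\phi_j$. We have $\phi=0$ on $[\delta/2,\delta]$, and $F$ and $\nabla\tilde u^n$ are bounded on $[\delta,T]$. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

*Upper bound.* Let $\mathcal C$ be closed. Pass to a subsequence along which $-N^{-d}\log\mathbb P_N(X^N\in\mathcal C)$ converges to its lower limit $M$. We may assume $M<\infty$.

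Let $\mathbb Q_N$ be $\mathbb P_N$ conditioned on $\{X^N\in\mathcal C\}$. Its entropy is $-\log\mathbb P_N(X^N\in\mathcal C)$. By Proposition 5, along a further subsequence $X^N$ converges in law to some $X$ with $\mathbb E\mathcal I(X)\le M$. Since $X\in\mathcal C$ almost surely, $\inf_{\mathcal C}\mathcal I\le M$.

*Lower bound.* By Proposition 11, it suffices to consider a regular path $X\in\mathcal O$. Take the laws $\mathbb Q_N$ of Lemma 9 for its control. By tightness and Lemma 10, $\mathbb Q_N(X^N\in\mathcal O)\to1$ and
$$\limsup_N N^{-d}\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)\le\mathcal I(X)+C\varepsilon\|F\|_2^2 .$$
The entropy inequality gives
$$\log\mathbb P_N(X^N\in\mathcal O)\ge-\frac{\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)+\log2}{\mathbb Q_N(X^N\in\mathcal O)} .$$
Divide by $N^d$, let $N\to\infty$, and then let $\varepsilon\to0$.

*Compact level sets.* Suppose $\mathcal I(X_n)\le M$ for all $n$. By the lower bound, there are $N_n\uparrow\infty$ such that the event $\{\operatorname{dist}(X^{N_n},X_n)<1/n\}$ has probability at least $\exp\{-N_n^d(M+1/n)\}$. Apply Proposition 5 to the laws conditioned on these events. A subsequence of $(X_n)$ then converges to a point $X$ with $\mathcal I(X)\le M$. ∎

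### Proof of Theorem 2

By the contraction principle, $\pi^N$ satisfies the LDP with the good rate function $\inf_{J,K}\mathcal I(\pi,J,K)$. This is infinite unless $\pi$ has a density $u$ of finite energy. Fix such a $u$, and let $s$ be the supremum in (2.5).

If $(u,J,\kappa)$ is a path, then (2.2) gives
$$L_u(H)=J(\nabla H)+\sum_jK_j(n_jH)\qquad\text{for all }H\in C^1(\overline{\Omega_T}), \tag{7.1}$$
where $K_j$ has density $\kappa_j$. By density, the supremum in (2.4) may be taken over $G\in L^2$. Therefore $s\le\mathcal I(u,J,\kappa)$.

Conversely, assume $s<\infty$. The functional $\Theta_u$ is convex and continuous on $L^2(\Omega_T;\mathbb R^d)\times\prod_jC(\Sigma_j)$, and
$$L_u(H)\le s+\Theta_u\big(\nabla H,(n_jH)_j\big).$$
By scaling, $L_u$ vanishes on the kernel of $H\mapsto(\nabla H,(n_jH)_j)$. So it defines a linear functional on the range of this map.

By the Hahn–Banach theorem for convex majorants, this functional has a linear extension to the whole space that is dominated by $s+\Theta_u$. The extension is bounded near $0$, hence continuous. It is therefore represented by some $J\in L^2$ and finite signed measures $K_j$.

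These satisfy (7.1), and the supremum (2.4) is at most $s$. In particular, the $K_j$ have nonnegative densities $\kappa_j$. Identity (7.1) gives (2.2) for almost every $t$ and for $t=T$. Right-continuity of $\pi$ gives it for all $t$. Thus $(u,J,\kappa)$ is a path of cost at most $s$. ∎

### Proof of Corollary 3

The model of [BoL] has $d=1$ and $c_1=1+p(\eta_{-1}+\eta_2)$ with $p>-1/2$. Its two extreme bonds are modified as permitted in Section 2. We have
$$(\eta_{-1}+\eta_2)(\eta_0-\eta_1)=(\eta_{-1}\eta_0-\eta_1\eta_2)+(\eta_0\eta_2-\eta_{-1}\eta_1),$$
so $ca^1\in\mathcal Z$. Since $\mathcal Z\perp\mathcal G$, the choice $f=0$ is optimal in (2.1). Hence $D(\rho)=1+2p\rho$ and $\sigma=\chi D$.

A reservoir of density $\mathfrak c\in(0,1)$ consists of the channels $0\to1$ and $1\to0$, with intensities $\mathfrak c$ and $1-\mathfrak c$. Thus (N) holds for every $\gamma$. The contribution of this reservoir to $\Theta_u$ in (2.5) is
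$$\int_0^T\big[\mathfrak c(1-u)(e^H-1)+(1-\mathfrak c)\,u\,(e^{-H}-1)\big]dt,$$
evaluated at the corresponding endpoint. The preceding proof also shows that (2.5) is finite only if $u_0=\gamma$. So $I$ is exactly the functional $I_{[0,T]}(\cdot|\gamma)$ of [BoL]. ∎

## References

* **[Be]** C. Bernardin, Regularity of the diffusion coefficient for lattice gas reversible under Bernoulli measures, *Stochastic Process. Appl.* 101 (2002).
* **[BFG]** L. Bertini, A. Faggionato, D. Gabrielli, Large deviation principles for nongradient weakly asymmetric stochastic lattice gases, *Ann. Appl. Probab.* 23 (2013); arXiv:1011.1082.
* **[BLa]** T. Bodineau, M. Lagouge, Large deviations of the empirical currents for a boundary-driven reaction diffusion model, *Ann. Appl. Probab.* 22 (2012), 2282–2319.
* **[BLM]** L. Bertini, C. Landim, M. Mourragui, Dynamical large deviations for the boundary driven weakly asymmetric exclusion process, *Ann. Probab.* 37 (2009), 2357–2403.
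* **[BoL]** A. Bouley, C. Landim, Dynamical large deviations for boundary driven gradient symmetric exclusion processes in mild contact with reservoirs, arXiv:2402.05816.
* **[FGLN]** T. Franco, P. Gonçalves, C. Landim, A. Neumann, Dynamical large deviations for the boundary driven symmetric exclusion process with Robin boundary conditions, arXiv:2203.14417.
* **[FLM]** J. Farfan, C. Landim, M. Mourragui, Hydrostatics and dynamical large deviations of boundary driven gradient symmetric exclusion processes, *Stochastic Process. Appl.* 121 (2011), 725–758.
* **[FUY]** T. Funaki, K. Uchiyama, H.-T. Yau, Hydrodynamic limit for lattice gas reversible under Bernoulli measures, in *Nonlinear Stochastic PDEs*, Springer, 1996.
* **[JLV]** G. Jona-Lasinio, C. Landim, M. E. Vares, Large deviations for a reaction diffusion model, *Probab. Theory Related Fields* 97 (1993).
* **[KOV]** C. Kipnis, S. Olla, S. R. S. Varadhan, Hydrodynamics and large deviation for simple exclusion processes, *Comm. Pure Appl. Math.* 42 (1989).
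* **[LMS]** C. Landim, J. P. Mangi, B. Salvador, Exclusion processes with non-reversible boundary: hydrodynamics and large deviations, *J. Stat. Phys.* 192 (2025), article 157.
* **[LP]** R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
* **[LT]** C. Landim, K. Tsunoda, Hydrostatics and dynamical large deviations for a reaction-diffusion model, *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018); arXiv:1508.07818.
* **[Ma]** M. Mariani, A Γ-convergence approach to large deviations, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 18 (2018).
* **[Mo]** J. Moser, A Harnack inequality for parabolic differential equations, *Comm. Pure Appl. Math.* 17 (1964); correction, 20 (1967).
* **[Q]** J. Quastel, Large deviations from a hydrodynamic scaling limit for a nongradient system, *Ann. Probab.* 23 (1995).
* **[QRV]** J. Quastel, F. Rezakhanlou, S. R. S. Varadhan, Large deviations for the symmetric simple exclusion process in dimensions $d\ge3$, *Probab. Theory Related Fields* 113 (1999).
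* **[V]** S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions II, in *Asymptotic Problems in Probability Theory*, Pitman Res. Notes Math. 283, 1993.
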